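\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs,natbib,hyperref}
\usepackage[ruled]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ind}{\mathbb{I}}
\newcommand{\tO}{\tilde O}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Var}{\mathrm{Var}}

\title{Learning from Payoffs Alone:\\ Minimax Regret for Prophet Inequalities and Pandora's Box}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the prophet inequality and Pandora's box problems, a decision maker inspects $n$ boxes with independent random values and must decide when to stop. When the value distributions are unknown, a good policy has to be learned from experience. Often that experience is only the final payoff, which shows neither which box was chosen nor what the other boxes held.

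We determine the minimax regret of both problems under this bandit feedback, up to logarithmic factors, for all $n\ge4$ and all horizons $T$. It is $\tilde\Theta(\min\{n\sqrt T,\,T^{2/3}\})$ for the prophet inequality and $\tilde\Theta(\min\{n\sqrt T,\,T\})$ for Pandora's box. The previous $\sqrt T$-rate upper bounds were $\tO(n^3\sqrt T)$ and $\tO(n^{5.5}\sqrt T)$, and the previous lower bounds were $\Omega(\sqrt T)$ and $\Omega(\sqrt{nT})$. Our algorithms adapt an approach from pricing with censored reviews: briefly give up the payoff to collect uncensored data, set aside rare events, and explore with the extreme policy that covers all remaining candidates. The $T^{2/3}$ algorithm runs in polynomial time, while the $n\sqrt T$ algorithm enumerates policies. Our lower bounds show that in both problems, seeing only the payoff is polynomially harder than seeing the opened boxes.
\end{abstract}

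\section{Introduction}

Many markets are run by stopping rules. A seller screens offers until one is good enough, and a firm pays to evaluate suppliers until further search is no longer worthwhile. The standard models for these tasks are the prophet inequality \citep{KS77} and Pandora's box \citep{W79}. Both have simple optimal policies when the value distributions are known.

The distributions usually have to be learned, and the party that sets the policy may not watch it run. A firm that gives an agent a list of reservation values may learn only the resulting profit. \citet{GKSW24} introduced this bandit model. In each of $T$ rounds the learner chooses a threshold policy, the policy is run on $n$ fresh boxes, and the learner sees one number, the payoff. They showed that regret $\mathrm{poly}(n)\sqrt T$ is achievable, but their upper and lower bounds differ by a factor of $n^3$ for the prophet inequality and $n^5$ for Pandora's box. Later work found the optimal rates when the learner sees every opened box. To our knowledge, the gaps in the original model have remained open.

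We close both gaps. Our starting point is the work of \citet{GHKV23} on pricing with reviews, where a seller learns nothing about the type of a buyer who declines. Their algorithm gives the item away for a short time and uses the resulting uncensored data only to prune, dropping types that are too rare to matter. It then keeps learning at the lowest price still in contention, so that censoring cannot affect any surviving candidate. A stopping rule censors data in a similar way, and we use each part of this approach.

\subsection{Our contributions}

Table~\ref{tab} summarizes our results.

\begin{table}[h]
\centering
\begin{tabular}{lccc}
\toprule
 & Previous lower bound & Previous upper bound & This paper\\
\midrule
Prophet inequality & $\Omega(\sqrt T)$ & $\tO(\min\{n^3\sqrt T,\,n^{1/3}T^{2/3}\})$ & $\tilde\Theta(\min\{n\sqrt T,\,T^{2/3}\})$\\
Pandora's box & $\Omega(\sqrt{nT})$ & $\tO(\min\{n^{5.5}\sqrt T,\,(nT)^{2/3}\})$ & $\tilde\Theta(\min\{n\sqrt T,\,T\})$\\
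\bottomrule
\end{tabular}
\caption{Minimax regret under bandit feedback. The earlier $\sqrt T$ bounds are due to \citet{GKSW24}. The earlier $T^{2/3}$ bounds follow from sample complexity results by explore-then-commit.}
\label{tab}
\end{table}

\paragraph{Key technical challenges.}
The learner can sample box $i$ by opening it alone, but each sample costs constant regret. A budget of $n\sqrt T$ therefore buys about $\sqrt T$ samples per box, which gives accuracy no better than $T^{-1/4}$. The remaining accuracy must come from playing nearly optimal policies, whose payoffs mix the effects of all $n$ thresholds. When $n$ is large, even one sample per box is too expensive.

\paragraph{Algorithm overview.}
Algorithm~\ref{alg:long} treats both problems. It uses uncensored samples to prune the policies and to simulate the survivors. Up to a second-order error, what the simulation misses is linear in $n+1$ unknowns, which the algorithm learns from payoffs by successive elimination.

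Algorithm~\ref{alg:many} treats the prophet inequality with many boxes. It keeps an interval around each optimal threshold and explores with the upper endpoints, so it reaches every box at least as often as any remaining candidate does. It stops learning about boxes that the optimal policy almost never reaches.

\paragraph{Regret upper bound and proof overview.}
With $N$ samples per box, the second-order error is about $n/N$. A linear bandit algorithm can amplify model error by $\sqrt n$, which would lead to regret $n^{5/4}\sqrt T$. We avoid this loss by drawing fresh samples \emph{after} choosing the policies to be played. On those policies the error is only $\sqrt n/N$, so amplification brings it back to $n/N$. Taking $N=\sqrt T$ gives regret $\tO(n\sqrt T)$.

For the $T^{2/3}$ bound, we measure differences of continuation values by skipping a stretch of boxes. The costs of skipping disjoint stretches telescope. As a result, all continuation values can be refined to accuracy $\delta$, weighted by the chance of needing them, at total regret $\tO(\delta^{-2})$.

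\paragraph{Regret lower bound and proof overview.}
A payoff can reveal which box was chosen, either through its value or through the total cost paid. Our instances prevent this from being useful. They perturb the value of a box conditional on its being nonzero, and leave the probability of being nonzero fixed. Many independent decisions must then be learned through one noisy number per round.

\subsection{Related work}

\paragraph{Learning to stop with bandit feedback.}
The closest work is that of \citet{GKSW24}. They also begin by sampling boxes one at a time and then shrink confidence intervals for the optimal thresholds. Their algorithms run in polynomial time, which Algorithm~\ref{alg:long} does not. \citet{SW24} study the related problem of sequential posted pricing.

\paragraph{Learning to stop when opened boxes are observed.}
With this richer semi-bandit feedback, \citet{AGN24} obtain $\tO(n\sqrt T)$ regret for a broad class of monotone problems. \citet{L25} improve this to $\tO(\sqrt{nT})$ for our two problems; see \citet{ZN26} and \citet{HG26} for more general results. \citet{W26} obtains $\tO(\sqrt T)$ for the prophet inequality. Our lower bounds rule out these rates under bandit feedback. Offline, an $\epsilon$-optimal policy can be learned from $\tO(n/\epsilon^2)$ samples per box for Pandora's box \citep{GHTZ21}, and from $\tO(1/\epsilon^2)$ for the prophet inequality \citep{JKMS24}.

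\paragraph{Elimination and debiasing.}
Elimination from one side goes back at least to \citet{ZC19}. The elimination step of Algorithm~\ref{alg:long}, and the $\sqrt n$ amplification that it must overcome, are from \citet{LSW20}. Estimating nuisance quantities on separate samples is standard in debiased estimation \citep{C18}. Our decomposition of Pandora's payoff follows the amortization of \citet{KWW16}, and Algorithm~\ref{alg:many} uses the binary prefix decomposition of \citet{F94}.

\section{Notation and online learning setup}

There are $n$ boxes, and box $i$ has an unknown distribution on $[0,1]$. In each round $t\in[T]$:
\begin{enumerate}
\item The learner chooses a policy $\pi_t$.
\item A fresh vector $X=(X_1,\dots,X_n)$ of independent values is drawn, and $\pi_t$ is run on it.
\item The learner receives the payoff and observes nothing else.
\end{enumerate}
Let $U(\pi)$ be the expected payoff of $\pi$, let $S(\pi,x)$ be the set of boxes that it opens on values $x$, and let $q_i(\pi)=\Pr[i\in S(\pi,X)]$. Define $\phi_i(s)=\E(X_i-s)_+$. This function is nonincreasing and $1$-Lipschitz, and $\Var((X_i-s)_+)\le\phi_i(s)$ for every real $s$.

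\subsection{Policies}

\paragraph{Prophet inequality.}
A policy is a vector of thresholds $\tau\in(\mathbb R\cup\{\infty\})^n$. It opens the boxes in the order $1,\dots,n$ and accepts the first $X_i\ge\tau_i$. The payoff is the accepted value, or $0$ if no box is accepted. The optimal thresholds are the continuation values $v_n^*=0$ and $v_{i-1}^*=\E\max\{X_i,v_i^*\}$, and the optimal payoff is $U^*=v_0^*$. Telescoping this recursion gives
\begin{equation}\label{eq:pd}
U^*-U(\tau)=\sum_{i=1}^n q_i(\tau)\,\E\Big[|X_i-v_i^*|\,\Ind\big(\min\{\tau_i,v_i^*\}\le X_i<\max\{\tau_i,v_i^*\}\big)\Big].
\end{equation}

\paragraph{Pandora's box.}
Opening box $i$ has a known cost $c_i\in[0,1]$. A policy is a list of distinct boxes, each with a threshold. It opens the next box on the list if the best value so far, initially $0$, is below that box's threshold. Otherwise it stops. The payoff is the best value found minus the total cost. The \emph{index policy} of $\sigma\in\mathbb R^n$ lists the boxes in nonincreasing order of $\sigma_i$ and gives box $i$ the threshold $\sigma_i$. If $\phi_i(\sigma_i)=c_i$ for all $i$, this policy is optimal among all adaptive policies \citep{W79}. We again write $U^*$ for the optimal expected payoff.

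\subsection{Regret}

Let $\gap(\pi)=U^*-U(\pi)$. The regret is $R_T=\E\sum_{t=1}^T\gap(\pi_t)$. The minimax regret is its infimum over learners of its supremum over instances.

The notation $\tO$ hides fixed powers of $\ln(2nT)$, and we set $L=10\ln(2nT)$. We use Bernstein's inequality in the following form. A sum of independent centered variables, each at most $a$ in absolute value and with total variance $V$, has absolute value at most $\sqrt{2Vz}+az$ with probability at least $1-2e^{-z}$.

\section{Online Learning Algorithms}

\subsection{Long horizons}\label{sec:long}

Assume $T\ge n^2$ and set $N=\lceil\sqrt T\rceil\ge n$. In either problem, a policy that takes box $i$ and no other reveals $X_i$. In $nN$ such rounds, each with gap at most $2$, we can assemble $N$ independent copies of $X$. We call this a \emph{batch}.

The first batch is the \emph{pilot}. Let $\hat\phi_i$ be the empirical version of $\phi_i$ on it. The pilot determines a finite class of policies $\Pi$, levels $u_i$, scales $\gamma_i$ and a function $G$. In both problems we write $b_i=\sqrt{\gamma_iL/N}$.

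\paragraph{Pilot for the prophet inequality.}
Set $u_n=0$, and for $i=n,\dots,1$ define
\[
\gamma_i=\hat\phi_i(u_i)+L/N,\qquad c_i=\hat\phi_i(u_i)+7b_i,\qquad u_{i-1}=u_i+c_i .
\]
Let $w=14\sum_ib_i$. The class $\Pi$ consists of all $\tau$ with $\tau_i\in\{u_i-j/T: j=0,\dots,\lceil wT\rceil\}$. Since $\tau_n\le0$, some box $I$ is accepted, and we set $G(\tau,x)=(u_I-x_I)_+$.

\paragraph{Pilot for Pandora's box.}
Set $\gamma_i=c_i+L/N$. Let $\mathcal I_i$ be the set of multiples $s$ of $1/T$ in $[-1,1]$ with $|\hat\phi_i(s)-c_i|\le4b_i$, and let $u_i=\max\mathcal I_i$. (If some $\mathcal I_i$ is empty, open no boxes from then on.) For each $\sigma\in\prod_i\mathcal I_i$, take its index policy and cut the list to the longest prefix of total cost at most $\beta=202L$. These policies form $\Pi$. With the convention that both maxima also include $0$, set
\[
G(\pi,x)=\max_{i\in[n]}\min\{x_i,u_i\}-\max_{i\in S(\pi,x)}\min\{x_i,u_i\}.
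\]

\paragraph{Elimination.}
In both problems, let $\xi_i=(X_i-u_i)_+-c_i$ and $\theta_i=\E\,\xi_i$. The payoffs of policies in $\Pi$ lie in $[-\beta,1]$.

We use the Kiefer--Wolfowitz theorem \citep[Theorem 21.1]{LS20}, applied in the span of the given vectors. For any finite family of vectors $\psi(\pi)\in\mathbb R^{n+1}$, there is a distribution $\nu$ on at most $(n+1)(n+2)/2$ of them, called a \emph{design}, with the following property. If $\Sigma=\E_\nu[\psi\psi^\top]$, then every $\psi(\pi)$ lies in the range of $\Sigma$ and $\psi(\pi)^\top\Sigma^+\psi(\pi)\le n+1$.

\begin{algorithm}[t]
\DontPrintSemicolon
Collect the pilot batch, compute $\Pi,u,\gamma,G$, and set $\cA_1=\Pi$\;
Collect a batch, let $\hat q_i(\pi)$ be the fraction of it on which $\pi$ opens box $i$, and set $\psi(\pi)=(1,\hat q(\pi))$\;
\For{$k=1,2,\dots$ \textnormal{until the rounds run out}}{
Compute a design $\nu$ for $\{\psi(\pi):\pi\in\cA_k\}$, and set $\alpha(\pi,\pi')=\nu(\pi')\,\psi(\pi)^\top\Sigma^+\psi(\pi')$\;
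Collect a batch, and let $\tilde\theta_i$ be the average of $\xi_i$ on it\;
Collect a batch, and let $h(\pi)$ be the average of $-G(\pi,x)+\sum_{i\in S(\pi,x)}\tilde\theta_i$ on it\;
Set $m_k=4^k(\beta+1)^2(n+1)\ln(2T|\Pi|)$\;
Play each $\pi'$ in the support of $\nu$ for $\lceil\nu(\pi')m_k\rceil$ rounds, with average payoff $\bar y(\pi')$\;
Set $\hat U(\pi)=h(\pi)+\sum_{\pi'}\alpha(\pi,\pi')\,(\bar y(\pi')-h(\pi'))$ for $\pi\in\cA_k$\;
Set $\cA_{k+1}=\{\pi\in\cA_k:\hat U(\pi)\ge\max_{\cA_k}\hat U-2^{1-k}\}$\;
}
\caption{Elimination with fresh simulations (both problems)}
\label{alg:long}
\end{algorithm}

\subsection{Many boxes}\label{sec:many}

This section concerns the prophet inequality only. For a policy $\sigma$, let $W_i^\sigma$ be its expected payoff when started at box $i+1$. The algorithm maintains a cutoff $m$, a policy $\pi$, and intervals $[\ell_i,u_i]$ for $1\le i\le m$.

The boxes after $m$ are \emph{frozen}, meaning that we no longer try to improve $\pi$ on them. The optimal values subject to this restriction are $v_m=W_m^\pi$ and $v_{i-1}=\E\max\{X_i,v_i\}$. For $0\le a\le m$, let $P_a=\prod_{i\le a}\Pr[X_i<u_i]$. The \emph{hybrid} $u|_a\sigma$ uses the thresholds $u$ on boxes $1,\dots,a$ and follows $\sigma$ afterwards. Note that
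\begin{equation}\label{eq:hybrid}
U(u|_a\sigma)-U(u|_a\sigma')=P_a\,(W_a^\sigma-W_a^{\sigma'}).
\end{equation}
Let $H=\ln T+8$. We say that the state has \emph{accuracy} $\Delta$ if
\begin{itemize}
\item[(I1)] $\ell_i\le W_i^\pi\le v_i\le u_i$, \ $u_i>0$, \ and \ $P_i(u_i-\ell_i)\le\Delta$ for $1\le i\le m$;
\item[(I2)] $v_0-U(u|_a\pi)\le H\Delta$ for $0\le a\le m$.
\end{itemize}
Each phase of Algorithm~\ref{alg:many} halves $\Delta$. It uses $\delta=\Delta/512$ and the following subroutines.

\paragraph{Estimation.}
To estimate the mean of a $[0,1]$-valued observation within $\varepsilon$, we average $\lceil L/\varepsilon^2\rceil$ rounds. We can sample an event of probability $P_a$ by playing $u|_a\infty$, which rejects all boxes after $a$. Since every $u_i>0$, its payoff is zero exactly when it passes the first $a$ boxes.

\paragraph{Bisection.}
Suppose a test passes at one end of an integer interval. Treat the point just beyond the other end as failing. Bisection then finds, with $O(\log(2n))$ tests, a passing index whose successor in that direction fails. This does not require the test to be monotone.

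\paragraph{Comparison.}
Let $\varepsilon=\delta/(16(\log_2n+3))$. The call $\textsc{Compare}(a,\sigma)$ estimates $W_a^\sigma-W_a^\pi$. It first estimates $U(u|_a\sigma)$ and $U(u|_a\pi)$ within $\varepsilon/2$ each, and lets $\hat g$ be their difference. It then forms an estimate $\hat P$ of $P_a$ from $\lceil2L(|\hat g|+\varepsilon)/\varepsilon^2\rceil$ samples. It returns $\hat g/\hat P$ clipped to $[-1,1]$, or $0$ if $\hat P=0$.

\paragraph{Value queries.}
The call $\textsc{Value}(i,\sigma)$ estimates $W_i^\sigma$. Let $0=i_0<i_1<\dots<i_r=i$, where $i_j$ keeps the $j$ highest nonzero binary digits of $i$. Call each pair $(i_{j-1},i_j)$ an \emph{edge}. For an edge $(a,b)$, let $\pi^{a,b}$ reject boxes $a+1,\dots,b$ and then follow $\pi$, so that $W_a^{\pi^{a,b}}=W_b^\pi$. The call returns
\[
\hat W_0^\pi+\sum_{\text{edges }(a,b)}\textsc{Compare}(a,\pi^{a,b})+\textsc{Compare}(i,\sigma),
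\]
clipped to $[0,1]$, where $\hat W_0^\pi$ estimates $U(\pi)$ within $\varepsilon$. The term $\hat W_0^\pi$ and the term for each edge are computed at most once per phase and then reused.

\begin{algorithm}[t]
\DontPrintSemicolon
Set $m=n$, \ $\ell_i=0$, \ $u_i=1$, \ $\Delta=1$, and let $\pi$ be any policy\;
\While{$\Delta>T^{-1/3}$}{
\textbf{Step 1 (reach).} Set $\delta=\Delta/512$\;
\For{\textnormal{each power of two $\rho\in(\delta,1]$}}{
Bisect upward from $0$ on $[0,m]$ to find $m_\rho$. The test at $a$ is $\hat P_a\ge\rho$, where $\hat P_a$ estimates $P_a$ within $\delta$ and $\hat P_0=1$\;
}
Set $\rho_i=\max(\{\rho:i\le m_\rho\}\cup\{\delta\})$ and $s_i=2\delta/\rho_i$\;
\textbf{Step 2 (backward sweep).} Set $\sigma=\pi$ and $e=m$\;
\While{$e\ge1$}{
Set $s=s_e$, \ $f=\min\{i\ge1:s_i=s\}$, \ and $\lambda=\textsc{Value}(e,\sigma)+5s$\;
For $f\le i\le e$, tentatively set $\sigma_i$ to $\lambda$ clipped to $[\ell_i,u_i]$\;
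Bisect downward from $e$ on $[f,e]$ to find $b$. The test at $i<e$ is $\textsc{Value}(i,\sigma)\le\lambda-2s$\;
For $b\le i\le e$, fix $\sigma_i$ and set $\ell_i'=\lambda-6s$ and $u_i'=\min\{u_i,\lambda+36s\}$\;
Set $e=b-1$\;
}
\textbf{Step 3 (freeze).} Set $\Delta'=\Delta/2$\;
Bisect upward from $0$ on $[0,m]$ to find $m'$. The test at $a$ is $\hat y_0-\hat y_a\le(\ln T+4)\Delta'$, where $\hat y_a$ estimates $U(u'|_a\sigma)$ within $\Delta'$\;
Replace $(m,\pi,\ell,u,\Delta)$ by $(m',\sigma,\ell',u',\Delta')$\;
}
Play $\pi$ in all remaining rounds\;
\caption{Exploration from above (prophet inequality; halts when the rounds run out)}
\label{alg:many}
\end{algorithm}

\section{Regret upper bounds}

\begin{theorem}\label{thm:long}
If $T\ge n^2$, then Algorithm~\ref{alg:long} has regret $\tO(n\sqrt T)$ for both the prophet inequality and Pandora's box.
\end{theorem}

\begin{theorem}\label{thm:many}
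For all $n$ and $T$, Algorithm~\ref{alg:many} has regret $\tO(T^{2/3})$ for the prophet inequality. It runs in time polynomial in $n$ and $T$.
\end{theorem}

Opening no boxes has regret at most $T$, so we obtain the following.

\begin{corollary}\label{cor}
The minimax regret is $\tO(\min\{n\sqrt T,T^{2/3}\})$ for the prophet inequality and $\tO(\min\{n\sqrt T,T\})$ for Pandora's box.
\end{corollary}

Neither algorithm commits on the basis of uncensored samples. In Algorithm~\ref{alg:long}, those samples fill only $\tO(n\sqrt T)$ rounds. Algorithm~\ref{alg:many} does not sample individual boxes at all, and its regret depends on $n$ only through logarithms.

\subsection{Proof of the long-horizon bound (Theorem~\ref{thm:long})}

The next lemma contains everything that we use about the two problems. It is proved in Appendix~\ref{app:pilot}.

\begin{lemma}\label{lem:pilot}
In both problems, the following hold with probability at least $1-1/T$ over the pilot.
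\begin{enumerate}
\item[(a)] $\ln|\Pi|=\tO(n)$, and some policy in $\Pi$ has gap $O(n/T)$.
\item[(b)] There is a number $U_0$ such that $U(\pi)=U_0-\E\,G(\pi,X)+\langle q(\pi),\theta\rangle$ for all $\pi\in\Pi$.
\item[(c)] For all $\pi\in\Pi$, $|G(\pi,\cdot)|=\tO(1)$ and $\E\,G(\pi,X)^2=\tO(n/N)$.
\item[(d)] For all $i$, $|\theta_i|=\tO(\sqrt{\gamma_i/N})$ and $\Var(\xi_i)=O(\gamma_i)$.
\item[(e)] For all $\pi\in\Pi$ and all $x$, $\sum_{i\in S(\pi,x)}\gamma_i=\tO(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
Phase $k$ lasts at least $4^k$ rounds, so there are $O(\log(2T))$ phases. Every policy played has gap $\tO(1)$, so failure events of total probability $\tO(1/T)$ contribute $\tO(1)$ to the regret. We condition on a pilot that satisfies Lemma~\ref{lem:pilot}.

\begin{claim}\label{cl:feat}
With probability at least $1-1/T$, all $\pi\in\Pi$ satisfy $\sum_i\gamma_i(\hat q_i(\pi)-q_i(\pi))^2=\tO(n/N)$.
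\end{claim}
\begin{proof}
Fix $\pi$. By (e), the random vector with coordinates $\sqrt{\gamma_i}\,\Ind(i\in S(\pi,X))$ has Euclidean norm $\tO(1)$. The distance from the average of $N$ copies to its mean therefore has expectation $\tO(N^{-1/2})$. Replacing one copy changes this distance by $\tO(1/N)$. By McDiarmid's inequality and a union bound over $\Pi$, the distance is $\tO(\sqrt{\ln(T|\Pi|)/N})$ for every $\pi$. Now apply (a).
\end{proof}

Assume this event, fix a phase $k$, and condition on everything up to the choice of its design $\nu$. Define the residual
\[
\mathrm{res}(\pi)=U(\pi)-h(\pi)-U_0-\langle\hat q(\pi),\theta-\tilde\theta\rangle .
\]

\begin{claim}\label{cl:res}
With probability $1-O(1/T)$, we have $|\mathrm{res}(\pi)|=\tO(n/N)$ for all $\pi\in\Pi$, and $|\mathrm{res}(\pi)|=\tO(\sqrt n/N)$ for all $\pi$ in the support of $\nu$.
\end{claim}
\begin{proof}
Let $Y_\pi(x)=-G(\pi,x)+\sum_{i\in S(\pi,x)}\tilde\theta_i$. By (b),
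\[
\mathrm{res}(\pi)=\langle q(\pi)-\hat q(\pi),\theta-\tilde\theta\rangle+\big(\E[Y_\pi(X)\mid\tilde\theta]-h(\pi)\big).
\]
Each $\xi_i$ takes values in an interval of length $1$. The first term is therefore a sum of $nN$ independent centered variables bounded by $1/N$. By (d) and Claim~\ref{cl:feat}, their total variance is $\tO(n/N^2)$.

For the second term, Bernstein's inequality, (d) and $\gamma_i\ge1/N$ show that $|\tilde\theta_i|=\tO(\sqrt{\gamma_i/N})$ for all $i$, with probability at least $1-1/T$. Condition on such a $\tilde\theta$. Cauchy--Schwarz and (e) give $|\sum_{i\in S(\pi,x)}\tilde\theta_i|=\tO(\sqrt{n/N})$. By (c) and $N\ge n$, it follows that $|Y_\pi|=\tO(1)$ and $\E Y_\pi^2=\tO(n/N)$. So the second term is a sum of $N$ independent centered variables bounded by $\tO(1/N)$, with total variance $\tO(n/N^2)$.

For a fixed $\pi$, Bernstein's inequality now bounds both terms by $\tO((\sqrt{nz}+z)/N)$, except with probability $4e^{-z}$. For the first assertion, take $z=\ln(T|\Pi|)=\tO(n)$. The support of $\nu$ has $O(n^2)$ elements and was fixed before the two batches were drawn, so $z=L$ suffices for the second.
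\end{proof}

\begin{claim}\label{cl:est}
There is $\zeta=\tO(n/N)$ such that, with probability $1-O(1/T)$, all $\pi\in\cA_k$ satisfy $|\hat U(\pi)-U(\pi)|\le2^{-k}+\zeta$.
\end{claim}
\begin{proof}
By the properties of the design,
\[
\sum_{\pi'}\alpha(\pi,\pi')\psi(\pi')=\psi(\pi),\qquad \sum_{\pi'}\frac{\alpha(\pi,\pi')^2}{\nu(\pi')}\le n+1,\qquad\sum_{\pi'}|\alpha(\pi,\pi')|\le\sqrt{n+1}.
\]
The function $U-h-\mathrm{res}$ is linear in $\psi$. Hence
\[
\hat U(\pi)-U(\pi)=\sum_{\pi'}\alpha(\pi,\pi')\big(\bar y(\pi')-U(\pi')\big)+\sum_{\pi'}\alpha(\pi,\pi')\,\mathrm{res}(\pi')-\mathrm{res}(\pi).
\]
The last two terms are $\tO(n/N)$ by Claim~\ref{cl:res}. The first is a sum of independent centered variables whose squared ranges add up to at most $(\beta+1)^2(n+1)/m_k$. By Hoeffding's inequality, it exceeds $2^{-k}$ in absolute value with probability at most $1/(T|\Pi|)$. Take a union bound over $\cA_k$.
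\end{proof}

Suppose Claim~\ref{cl:est} holds in every completed phase. If the best policy in $\cA_k$ is eliminated, then the maximizer of $\hat U$ survives and is worse by at most $2\zeta$. Also, every survivor is within $4\cdot2^{-k}+2\zeta$ of the best policy in $\cA_k$. By (a) and induction, every policy in $\cA_k$ has gap $\tO(2^{-k}+n/N)$.

Let $T_k\le m_k+O(n^2)=\tO(4^kn^2)$ be the number of rounds in which phase $k$ plays its design. The batches cost $\tO(nN)$ in total. Therefore
\[
R_T=\tO\Big(nN+\frac{nT}{N}+\sum_k2^{-k}T_k\Big)=\tO\Big(n\sqrt T+n\sum_k\sqrt{T_k}\Big)=\tO(n\sqrt T).\qedhere
\]
\end{proof}

\subsection{Proof of the many-box bound (Theorem~\ref{thm:many})}

The algorithm completes at most $T$ empirical averages. With probability $1-O(1/T)$, each of them meets its stated accuracy and satisfies Bernstein's inequality with $z=L$. We work on this event.

Within a phase, the \emph{loss} of a policy is $v_0$ minus its expected payoff. A query $\textsc{Value}(i,\sigma)$ is \emph{safe} if $\sigma$ agrees with $\pi$ after box $m$ and $P_i(v_i-W_i^\sigma)\le\Delta$. The following lemma is proved in Appendix~\ref{app:oracle}.

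\begin{lemma}\label{lem:oracle}
Suppose the state has accuracy $\Delta$. Then $\textsc{Value}(i,\sigma)$ has error at most $\min\{1,\delta/P_i\}$. Any $J$ safe queries in one phase incur total loss $\tO((1+J\Delta)/\Delta^2)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
The initial state has accuracy $1$. Consider a phase that starts with accuracy $\Delta$.

\begin{claim}\label{cl:reach}
After Step 1, the sequence $s_i$ is nondecreasing and takes $O(\log(1/\delta))$ values. Moreover, $s_i\ge\min\{1,\delta/P_i\}$ and $P_is_i\le6\delta$.
\end{claim}
\begin{proof}
The first sentence follows from the definition of $\rho_i$. If $\rho_i=\delta$, then $s_i=2$. Otherwise $\rho_i\ge2\delta$ and $i\le m_{\rho_i}$. Since $P$ is nonincreasing, $P_i\ge\rho_i-\delta\ge\rho_i/2$, and so $s_i\ge\delta/P_i$.

If $\rho_i<1$, then $i>m_{2\rho_i}$, so $P_i\le2\rho_i+\delta\le3\rho_i$. The bound $P_i\le3\rho_i$ is trivial if $\rho_i=1$. Hence $P_is_i\le6\delta$.
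\end{proof}

\begin{claim}\label{cl:sweep}
Step 2 makes $\tO(1/\delta)$ queries, all of them safe. Its output satisfies $P_i(v_i-W_i^\sigma)\le36\delta$ for $0\le i\le m$. For $1\le i\le m$, it also satisfies
\[
\ell_i'\le W_i^\sigma\le v_i\le u_i'\le u_i,\qquad u_i'>0,\qquad P_i(u_i'-\ell_i')\le\Delta/2 .
\]
\end{claim}
\begin{proof}
Write $W_i=W_i^\sigma$ and $D_i=P_i(v_i-W_i)$, so that $D_m=0$. Consider one iteration of the inner loop, with its tentative thresholds, and assume inductively that $D_e\le36\delta$. By Lemma~\ref{lem:oracle} and Claim~\ref{cl:reach}, each query in this iteration has error at most $s$. In particular, $\lambda-6s\le W_e\le\lambda-4s$.

\emph{Values.} For $f\le i\le e$ we have $\sigma_i\ge\min\{\lambda,u_i\}\ge\min\{\lambda,W_i\}$. Therefore
\[
W_{i-1}\ge\min\{W_i,\sigma_i\}\ge\min\{W_i,\lambda\}.
\]
Thus $\min\{W_i,\lambda\}$ does not decrease as $i$ decreases, and $W_i\ge\lambda-6s$ throughout $[f,e]$. The index $b$ passes the test, so $W_b\le\lambda-s$. It follows that for the fixed indices $b\le i\le e$,
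\begin{equation}\label{eq:fixed}
\lambda-6s\le W_i<\lambda,\qquad \sigma_i\ge W_i,\qquad W_{i-1}\ge W_i .
\end{equation}

\emph{Losses.} Let $f\le i\le e$. If $X_i\ge\max\{v_i,\sigma_i\}$, then $\sigma$ and the optimal rule both accept, and nothing is lost. This includes the event $X_i\ge u_i$. Otherwise, the optimal rule gets at most $\max\{v_i,\sigma_i\}$, and $\sigma$ gets at least $\min\{W_i,\sigma_i\}$. Hence
\[
D_{i-1}\le P_i\big(\max\{v_i,\sigma_i\}-\min\{W_i,\sigma_i\}\big).
\]
There are three cases.
\begin{enumerate}
\item If $\sigma_i>v_i$, then $\sigma_i>\ell_i$, so $\sigma_i\le\lambda$. Thus $D_{i-1}\le P_i(\lambda-W_i)\le6P_is\le36\delta$.
\item If $W_i\le\sigma_i\le v_i$, then $D_{i-1}\le D_i$.
\item If $\sigma_i<W_i$, then $D_{i-1}\le P_i(u_i-\ell_i)\le\Delta$.
\end{enumerate}
So $D_i\le\Delta$ throughout $[f,e]$, and all queries are safe. By \eqref{eq:fixed}, the third case does not occur at a fixed index. Hence $D_i\le36\delta$ for $b-1\le i\le e$, which continues the induction.

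\emph{Intervals.} For a fixed index $i$ we have $v_i-W_i\le\min\{1,36\delta/P_i\}\le36s$. Together with \eqref{eq:fixed} and (I1), this gives $\ell_i'\le W_i\le v_i\le u_i'$. Also $u_i'>0$ because $\lambda\ge5s$, and $P_i(u_i'-\ell_i')\le42P_is\le252\delta\le\Delta/2$.

\emph{Number of queries.} Only $O(\log(1/\delta))$ iterations have $b=f$. In every other iteration, $b-1$ fails the test, so $W_{b-1}>\lambda-3s\ge W_e+s\ge W_e+2\delta$. By \eqref{eq:fixed}, the values never decrease along the sweep, and they lie in $[0,1]$. So there are $O(1/\delta)$ iterations, each with $O(\log(2n))$ queries.
\end{proof}

\begin{claim}\label{cl:freeze}
After Step 3 the state has accuracy $\Delta'=\Delta/2$, and $v_0$ has decreased by at most $1/T$.
\end{claim}
\begin{proof}
Let $P'_a\le P_a$ be defined from $u'$, and let $v$ denote the values before freezing. Telescoping as in \eqref{eq:pd} gives
\[
v_0-U(u'|_a\sigma)=r_a+P_a'(v_a-W_a^\sigma),\qquad r_a=\sum_{i\le a}P'_{i-1}\,\E\big[(X_i-v_i)\Ind(v_i\le X_i<u_i')\big].
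\]
The sequence $r_a$ is nondecreasing, and $0\le P_a'(v_a-W_a^\sigma)\le\Delta'$ by Claim~\ref{cl:sweep}. So $\hat y_0-\hat y_a$ is within $3\Delta'$ of $r_a$. Since $m'$ passes the test, $r_{m'}\le(\ln T+7)\Delta'$. Hence $v_0-U(u'|_a\sigma)\le H\Delta'$ for all $a\le m'$.

Freezing the boxes after $m'$ to $\sigma$ replaces each $v_i$ by a value in $[W_i^\sigma,v_i]$. Thus (I2) holds with $\Delta'$, and (I1) holds by Claim~\ref{cl:sweep}.

If $m'=m$, then $v_0$ is unchanged. Otherwise $m'+1$ fails the test, so $r_{m'+1}>(\ln T+1)\Delta'$. We have $\Pr[v_i\le X_i<u_i']\le\Pr[X_i<u_i']\Pr[X_i\ge v_i]$. The $i$th term of $r$ is therefore at most
\[
P_i'(u_i'-v_i)\Pr[X_i\ge v_i]\le\Delta'\Pr[X_i\ge v_i].
\]
It follows that $\sum_{i\le m'}\Pr[X_i\ge v_i]>\ln T$. So the policy with thresholds $v$ passes box $m'$ with probability at most $1/T$, and changing it after that box costs at most $1/T$.
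\end{proof}

Steps 1 and 3 last $\tO(\Delta^{-2})$ rounds. By Claim~\ref{cl:sweep} and Lemma~\ref{lem:oracle}, Step 2 incurs loss $\tO(\Delta^{-2})$. Summing over the phases gives $\tO(T^{2/3})$. The final policy has loss at most $HT^{-1/3}$ per round, by (I2) with $a=0$. Finally, Claim~\ref{cl:freeze} gives $U^*-v_0=O(\log(2T)/T)$ at all times, so regret exceeds total loss by $O(\log(2T))$. The algorithm only computes averages and runs bisections, so it takes polynomial time.
\end{proof}

\section{Regret lower bounds}

\begin{theorem}\label{thm:lb}
There is an absolute constant $c_0>0$ such that, for every $T\ge1$ and every learner:
\begin{enumerate}
\item[(i)] for every $n\ge4$, some prophet instance has $R_T\ge c_0\min\{n\sqrt T,T^{2/3}\}$;
\item[(ii)] for every $n\ge1$, some Pandora instance has $R_T\ge c_0\min\{n\sqrt T,T\}$.
\end{enumerate}
\end{theorem}

Both bounds match Corollary~\ref{cor} up to logarithmic factors. Both proofs use instances indexed by a uniformly random $\omega\in\{-1,1\}^K$, together with Assouad's method. Let $\KL_k(\pi)$ be the KL divergence from the payoff law of $\pi$ under $\omega$ to its law when $\omega_k$ is flipped.

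\begin{lemma}\label{lem:assouad}
Suppose $\frac1K\E\sum_{t}\sum_{k}\KL_k(\pi_t)\le\frac12$. For each $k$, let $f_k(\pi)\in[0,1]$ depend on $\pi$ and possibly on the signs other than $\omega_k$. Then $\sum_k\E[\omega_kf_k(\pi_t)]\le K/4$ for every $t$.
\end{lemma}
\begin{proof}
Let $d_k(\omega)$ be the total variation distance between the laws of the whole interaction under $\omega$ and under $\omega$ with its $k$th sign flipped. Pairing these two instances gives $\E[\omega_kf_k(\pi_t)]\le\frac12\E\,d_k(\omega)$. By the chain rule for KL divergence, Pinsker's inequality and Jensen's inequality, $\frac1K\sum_k\E\,d_k(\omega)\le\frac12$.
\end{proof}

We bound divergences using $\KL(Q\|Q')\le\sum_y(Q(y)-Q'(y))^2/Q'(y)$.

\begin{proof}[Proof of Theorem~\ref{thm:lb}(i)]
\leavevmode
\paragraph{Construction.}
Let $K=\min\{\lfloor(n-1)/3\rfloor,\lfloor T^{1/6}\rfloor\}$ and $p=1/(8K)$. Let $\eta=\kappa/(p^2\sqrt T)$ for a small constant $\kappa\le1/512$. Then $\eta\le p$. Set $\epsilon=p\eta/8$.

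The instance has $K$ stages, followed by a box with constant value $1/4$ and then boxes with value $0$. Stage $k$ consists of three boxes $A_k,D_k,B_k$, in this order, and each is nonzero with probability $p$. The boxes $A_k$ and $B_k$ are \emph{prize boxes}. Their nonzero values are $3/4$ and $1$, with
\[
\Pr[A_k=1]=\tfrac p2\big(1-(1-p)\omega_k\eta\big),\qquad\Pr[B_k=1]=\tfrac p2(1+\omega_k\eta).
\]
The nonzero value of $D_k$ is $a_k$, defined by $z_{K+1}=1/4$ and
\[
a_k=\tfrac78p+(1-p)z_{k+1},\qquad z_k=\tfrac78p+(1-p)a_k .
\]
All of these numbers lie in $[1/4,15/32]$.

\paragraph{The optimal policy.}
Let $z_k+e_k$ be the optimal value at the start of stage $k$, so that $e_{K+1}=0$. Let $C_k$ be the optimal value just after rejecting $D_k$. As long as the continuation values are below $3/4$, it is optimal to accept every nonzero prize. The recursion for $v^*$ then gives
\[
C_k=a_k+\omega_k\epsilon+(1-p)e_{k+1},\qquad e_k=(1-p)^2e_{k+1}+p(1-p)(a_k-C_k)_+ .
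\]
By backward induction, $0\le e_k\le(K+1-k)p\epsilon\le\epsilon/8$, and all continuation values within the stages lie in $[1/4,1/2]$. Hence $\omega_k(C_k-a_k)\ge7\epsilon/8$. In particular, rejecting $a_k$ is correct exactly when $\omega_k=1$.

\paragraph{Lower bounding the instantaneous regret.}
The first $3K$ boxes are all zero with probability at least $5/8$. If a policy has a nonpositive threshold on one of them, it reaches the first such box with probability at least $5/8$. Then \eqref{eq:pd} gives $\gap(\pi)\ge\frac58\cdot\frac78\cdot\frac14>\frac18$.

Otherwise, the policy reaches each of these boxes with probability at least $5/8$. Call a stage \emph{irregular} if one of its prize boxes has threshold above $3/4$. By \eqref{eq:pd}, each irregular stage adds at least $\frac58\cdot\frac p4\cdot\frac14\ge p/32$ to the gap. Each wrong decision about $a_k$ adds at least $\frac58\cdot p\cdot\frac78\epsilon\ge p\epsilon/2$. Since $Kp\epsilon/2<1/8$, every policy satisfies
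\begin{equation}\label{eq:wrong}
\gap(\pi)\ge\tfrac12p\epsilon\cdot\#\{k:\pi\text{ makes the wrong decision about }a_k\}.
\end{equation}

\paragraph{Upper bounding the information.}
We show that, for an absolute constant $C$ and every policy,
\begin{equation}\label{eq:info}
\sum_k\KL_k(\pi)\le C\big(Kp^4\eta^2+p\eta^2\,\gap(\pi)\big).
\end{equation}
Let $Q$ be the payoff law, and let $Q'$ be the law with $\omega_k$ flipped. Note that $Q'\ge Q/9$. For $y\in\{3/4,1\}$, let $g_k(y)\le2p$ be the probability of accepting $y$ at $A_k$ or $B_k$.

The probability of accepting $y$ at box $i$ is the product of $\Pr[X_i=y]$ and the probabilities of passing the earlier boxes. The flip changes the probability of passing $A_k$ or $B_k$ by a factor $1\pm O(p\eta)$. It changes the probability of each nonzero value of these two boxes by a factor $1\pm O(\eta)$, and it changes no other factor. Hence $|Q(y)-Q'(y)|=O(\eta g_k(y)+p\eta Q(y))$, where $g_k(y)=0$ for all other $y$. Therefore
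\begin{equation}\label{eq:stage}
\KL_k(\pi)=O\Big(p^2\eta^2+\eta^2\sum_{y\in\{3/4,1\}}\frac{g_k(y)^2}{Q(y)}\Big).
\end{equation}
Since $\sum_kg_k(y)\le Q(y)$, summing gives $\sum_k\KL_k(\pi)=O(p\eta^2)$. This proves \eqref{eq:info} when $\gap(\pi)>1/512$.

Now suppose $\gap(\pi)\le1/512$. Then the first $3K$ thresholds are positive, and at most $32\,\gap(\pi)/p\le K/2$ stages are irregular. The regular stages ensure that $Q(3/4),Q(1)\ge\frac K2\cdot\frac58\cdot\frac p4=\Omega(1)$. By \eqref{eq:stage}, each irregular stage has $\KL_k=O(p^2\eta^2)$, so together they contribute $O(p\eta^2\gap(\pi))$.

In a regular stage, the passing probabilities do not depend on $\omega_k$, so only $Q(3/4)$ and $Q(1)$ change. Let $\chi\in\{1,1-p\}$ be the probability of passing $D_k$. The effects of $A_k$ and $B_k$ nearly cancel, and the change has size at most $|p(1-p)\eta-(1-p)\chi p\eta|\le p^2\eta$. So $\KL_k=O(p^4\eta^2)$, which proves \eqref{eq:info}.

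\paragraph{Putting it all together.}
Let $R$ be the regret averaged over $\omega$, and let
\[
R_0=\frac{Kp\epsilon T}{8}=\frac{p\eta T}{512}=\frac{\kappa K\sqrt T}{64}.
\]
Suppose that $R<R_0$. By \eqref{eq:info} and $\eta\le p$,
\[
\frac1K\,\E\sum_t\sum_k\KL_k(\pi_t)\le C\big(Tp^4\eta^2+8p^2\eta^2R_0\big)\le2C\kappa^2,
\]
which is at most $1/2$ for small $\kappa$. Let $f_k(\pi)$ indicate that $\pi$ rejects $a_k$. The decision about $a_k$ in round $t$ is wrong with probability $\frac12-\E[\omega_kf_k(\pi_t)]$. By Lemma~\ref{lem:assouad}, each round has at least $K/4$ wrong decisions in expectation. Then \eqref{eq:wrong} gives $R\ge R_0$, a contradiction. So $R\ge R_0=\Omega(\min\{n\sqrt T,T^{2/3}\})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}(ii)]
\leavevmode
\paragraph{Construction.}
Let $K=n$, $p=2/(12n+1)$ and $\eta=\min\{1/2,\,n/(10\sqrt T)\}$. Every box costs $c=1/(8n)$. Box $i$ is zero with probability $1-p$, and
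\[
\Pr[X_i=jc]=\begin{cases}\frac{p}{4n}(1-\omega_i\eta)&\text{for }4n<j\le6n,\\[2pt]\frac{p}{4n}(1+\omega_i\eta)&\text{for }6n<j\le8n.\end{cases}
\]
Then $\E X_i=c+\omega_i\epsilon$, where $\epsilon=p\eta/8$. Values and costs lie on the same lattice, which hides the number of boxes opened.

\paragraph{Lower bounding the instantaneous regret.}
Consider opening the boxes with $\omega_i=1$ until a nonzero value appears. Each is opened with probability at least $1-np\ge5/6$, so $\E\,U^*\ge\frac5{12}n\epsilon$. On the other hand, the payoff of any policy is at most $\sum_{i\in S}(X_i-c)$. Hence
\begin{equation}\label{eq:pand}
U(\pi)\le\epsilon\sum_i\omega_iq_i(\pi),
\end{equation}
and $q_i(\pi)$ does not depend on $\omega_i$.

\paragraph{Upper bounding the information.}
Fix a policy with payoff $Y\sim Q$, and let $g_i(y)=\Pr[Y=y,\ i\in S,\ X_i>0]$. Flipping $\omega_i$ matters only if box $i$ is opened and nonzero. In that case, the likelihood ratio is at least $1/3$ and is within $4\eta$ of $1$. Thus $\KL_i(\pi)\le48\eta^2\sum_yg_i(y)^2/Q(y)$.

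Call the first opened box that attains the largest positive value found the \emph{winner}. Write $g_i=g_i^{\rm w}+g_i^{\rm l}$, according to whether or not $i$ is the winner.

Fix the values of all boxes other than $i$. A larger $X_i$ never makes the policy open more boxes. So, among the values of $X_i$ for which $i$ wins, the payoff is strictly increasing, and at most one of them gives $Y=y$. Hence $g_i^{\rm w}(y)\le3p/(8n)$. Moreover, $\sum_ig_i^{\rm w}(y)\le Q(y)$, and at most $5n$ payoffs are possible when there is a winner. Therefore
\[
\sum_y\sum_i\frac{g_i^{\rm w}(y)^2}{Q(y)}\le5n\cdot\frac{3p}{8n}\le2p .
\]

If $i$ is opened and nonzero but does not win, replace $X_i$ by $0$. The policy still reaches the winner, and from then on the best value is the same as before. So the payoff is unchanged. Hence $g_i^{\rm l}(y)\le p\Pr[Y=y\mid X_i=0]\le\frac p{1-p}Q(y)$, and
\[
\sum_y\sum_i\frac{g_i^{\rm l}(y)^2}{Q(y)}\le\frac{np^2}{(1-p)^2}\le p .
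\]
Combining the two bounds with $(a+b)^2\le2a^2+2b^2$ gives $\sum_i\KL_i(\pi)\le288p\eta^2$.

\paragraph{Putting it all together.}
We have $288p\eta^2T/n\le48\eta^2T/n^2\le1/2$. Lemma~\ref{lem:assouad} with $f_i=q_i$, together with \eqref{eq:pand}, gives $\E\,U(\pi_t)\le n\epsilon/4$ in every round. The regret averaged over $\omega$ is therefore at least
\[
\Big(\frac5{12}-\frac14\Big)n\epsilon T=\frac{np\eta T}{48}\ge\frac{\eta T}{312}=\Omega(\min\{n\sqrt T,T\}).\qedhere
\]
\end{proof}

\section{Conclusion}

We determined, up to logarithmic factors, the minimax regret of the prophet inequality and Pandora's box when only payoffs are observed. Over long horizons, both have regret $\tilde\Theta(n\sqrt T)$. The two problems differ when boxes are plentiful. The prophet inequality can still be learned at rate $T^{2/3}$, whereas Pandora's box forces linear regret until $T$ is of order $n^2$.

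\paragraph{Future directions.}
Algorithm~\ref{alg:long} enumerates exponentially many policies, and we do not know whether $\tO(n\sqrt T)$ regret is achievable in polynomial time. We also made no attempt to optimize the logarithmic factors.

Our lower bounds are for learners that play threshold policies. A more general policy could encode what it sees in its payoff, for example by opening extra boxes. It would be interesting to know how much this helps.

\appendix

\section{Additional proofs about the pilot (Lemma~\ref{lem:pilot})}\label{app:pilot}

For a fixed $s$, Bernstein's inequality gives, with probability at least $1-2e^{-L}$,
\begin{equation}\label{eq:bern}
|\hat\phi_i(s)-\phi_i(s)|\le\sqrt{2\phi_i(s)L/N}+L/N .
\end{equation}
We repeatedly use $\sqrt{2xL/N}\le x/2+L/N$ and $L/N\le b_i\le\gamma_i$. In both problems, the decision to open box $i$ is independent of $X_i$, so
\begin{equation}\label{eq:wald}
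\E\sum_{i\in S(\pi,X)}\xi_i=\langle q(\pi),\theta\rangle .
\end{equation}

\begin{proof}[Proof for the prophet inequality]
The level $u_i$ depends only on the samples of later boxes. So with probability at least $1-1/T$, inequality \eqref{eq:bern} holds at $s=u_i$ for every $i$. Let $x=|\hat\phi_i(u_i)-\phi_i(u_i)|$. Then $x\le\sqrt{2\hat\phi_i(u_i)L/N}+x/2+2L/N$, so $x\le7b_i$. Hence $\theta_i\in[-14b_i,0]$ and $\Var(\xi_i)\le\phi_i(u_i)\le8\gamma_i$. This is (d).

The intervals $[u_i,u_i+\hat\phi_i(u_i))$ are disjoint, and the nonempty ones lie in $[0,1]$. Therefore $\sum_i\gamma_i\le1+nL/N\le1+L$, which is (e). By Cauchy--Schwarz, $w=\tO(\sqrt{n/N})$. The accepted box has $X_I\ge u_I-w-1/T$, so $0\le G\le w+1/T$. This gives (c).

The map $s\mapsto s+\phi_i(s)$ is nondecreasing and $1$-Lipschitz. It sends $v_i^*$ to $v^*_{i-1}$ and $u_i$ to $u_{i-1}+\theta_i$. By backward induction, $0\le u_i-v_i^*\le w$. So $\Pi$ contains a policy with $v_i^*-1/T<\tau_i\le v_i^*$ for all $i$. In \eqref{eq:pd}, this policy loses only at the box that it accepts, so its gap is at most $1/T$. Since $|\Pi|\le(wT+2)^n$, (a) follows.

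Finally, every rejected box has $X_i<\tau_i\le u_i$, and $u_I=u_0-\sum_{i\le I}c_i$. Hence
\[
X_I=u_I-(u_I-X_I)_++(X_I-u_I)_+=u_0-G+\sum_{i\le I}\xi_i .
\]
With \eqref{eq:wald}, this gives (b) for $U_0=u_0$.
\end{proof}

\begin{proof}[Proof for Pandora's box]
With probability at least $1-1/T$, inequality \eqref{eq:bern} holds for all $i$ and all multiples $s$ of $1/T$ in $[-1,1]$. Since $\phi_i(-1)\ge c_i\ge\phi_i(1)$, some such multiple $\sigma_i^*$ has $|\phi_i(\sigma_i^*)-c_i|\le1/T$. By \eqref{eq:bern}, $\sigma_i^*\in\mathcal I_i$.

Conversely, let $s\in\mathcal I_i$ and $x=|\phi_i(s)-c_i|$. Then $x\le4b_i+\sqrt{2(c_i+x)L/N}+L/N\le7b_i+x/2$. Hence
\begin{equation}\label{eq:ci}
|\phi_i(s)-c_i|\le14b_i\qquad\text{for all }s\in\mathcal I_i .
\end{equation}
Taking $s=u_i$ gives (d). Part (e) holds because $\sum_{i\in S}\gamma_i\le\beta+nL/N$.

\emph{Cutting the list rarely matters.} Fix $\sigma\in\prod_i\mathcal I_i$ and suppose its list is cut. The retained prefix then costs more than $\beta-1$. The uncut policy goes beyond this prefix only if $\sigma_i>0$ and $X_i<\sigma_i$ for every box in it. For $\sigma_i>0$, inequality \eqref{eq:ci} gives
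\[
\Pr[X_i\ge\sigma_i]\ge\phi_i(\sigma_i)\ge c_i/2-99L/N .
\]
So the cut and uncut policies differ with probability at most $\exp(-(\beta-1)/2+99L)\le1/T$.

\emph{Part (a).} We have $|\Pi|\le(2T+1)^n$. By Weitzman's theorem, the index policy of $\sigma^*$ is optimal for the costs $\phi_i(\sigma_i^*)$. These are within $1/T$ of the true costs, so its gap is at most $2n/T$. Cutting its list loses at most a further $1/T$.

\emph{Part (b).} Let $Z$ be the second maximum in the definition of $G$, and let $M$ be the first. Thresholds are nonincreasing along the list, so every opened box except the last has $X_i<\sigma_i\le u_i$. If the last opened box has $X_i>u_i$, then all earlier values are below $\sigma_i\le u_i$, and $Z=u_i$. In every case, the best value found equals $Z+\sum_{i\in S}(X_i-u_i)_+$. The payoff is therefore $M-G+\sum_{i\in S}\xi_i$. With \eqref{eq:wald}, this gives (b) for $U_0=\E M$.

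\emph{Part (c).} Clearly $0\le G\le1$. Let $\ell_j=\min\mathcal I_j$ and $d_j=\min\{X_j,u_j\}-\min\{X_j,\ell_j\}$. Suppose the cut and uncut policies agree on $X$, and let $j$ be an unopened box. Then the best value found is at least $\sigma_j$. Either this value is $0$, or it comes from an opened box $i$ with $u_i\ge\sigma_i\ge\sigma_j$. In both cases $Z\ge\sigma_j\ge\ell_j$. Hence $G\le\max_jd_j$, and
\[
\E\,G^2\le\frac1T+\sum_j\E\,d_j^2 .
\]
It remains to show that $\E\,d_j^2=O(L/N)$. By \eqref{eq:ci}, $\E\,d_j=\phi_j(\ell_j)-\phi_j(u_j)\le28b_j$. There are two cases.
\begin{enumerate}
\item Suppose $\phi_j(u_j)\ge\gamma_j/2$. Since $(X_j-u_j)_+\le2$, we have $\Pr[X_j\ge u_j]\ge\gamma_j/4$. Also $d_j\le u_j-\ell_j$, with equality when $X_j\ge u_j$. Therefore
\[
\E\,d_j^2\le(u_j-\ell_j)\,\E\,d_j\le\frac{(\E\,d_j)^2}{\Pr[X_j\ge u_j]}=O(b_j^2/\gamma_j)=O(L/N).
\]
\item Otherwise, \eqref{eq:ci} gives $\gamma_j/2\le15b_j$, so $b_j=O(L/N)$. Since $d_j\le2$, we get $\E\,d_j^2\le2\,\E\,d_j=O(L/N)$.\qedhere
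\end{enumerate}
\end{proof}

\section{Additional proofs about value queries (Lemma~\ref{lem:oracle})}\label{app:oracle}

\begin{proof}
\emph{Accuracy.} Consider $\textsc{Compare}(a,\sigma)$. Write $P=P_a$, $x=W_a^\sigma-W_a^\pi\in[-1,1]$ and $g=Px$. By \eqref{eq:hybrid}, $|\hat g-g|\le\varepsilon$. Let
\[
\chi=\frac{\varepsilon^2}{|\hat g|+\varepsilon}\le\min\Big\{\varepsilon,\frac{\varepsilon^2}{|g|}\Big\}.
\]
Bernstein's inequality gives $|\hat P-P|\le\sqrt{P\chi}+\chi$. Hence $|x|\,|\hat P-P|\le\varepsilon\sqrt{|x|}+\varepsilon\le2\varepsilon$.

If $P\ge8\varepsilon$, then $\hat P\ge P/2$, and
\[
\Big|\frac{\hat g}{\hat P}-x\Big|\le\frac{|\hat g-g|+|x|\,|\hat P-P|}{\hat P}\le\frac{6\varepsilon}{P}.
\]
If $P<8\varepsilon$, then clipping bounds the error by $2\le16\varepsilon/P$. So the error is always at most $16\varepsilon/P_a$.

The exact quantities in $\textsc{Value}(i,\sigma)$ telescope to $W_i^\sigma$. There are at most $\log_2n+3$ of them, and each is estimated at an index $a\le i$, where $P_a\ge P_i$. The total error is therefore at most $\delta/P_i$. After clipping, it is also at most $1$.

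\emph{Loss.} By (I2) and \eqref{eq:hybrid}, the two hybrids played by $\textsc{Compare}(a,\sigma)$ have losses at most $H\Delta$ and $H\Delta-g$. Both losses are nonnegative, because these policies agree with $\pi$ after box $m$. So $g\le H\Delta$. Each hybrid is played for $\tO(\Delta^{-2})$ rounds, and the estimate of $P_a$ takes $\tO((|g|+\Delta)\Delta^{-2})$ rounds of loss at most $1$. The call therefore incurs total loss
\begin{equation}\label{eq:cost}
\tO\big((\Delta+(-g)_+)\,\Delta^{-2}\big).
\end{equation}

For the last comparison in a safe query, $-g\le P_i(v_i-W_i^\sigma)\le\Delta$. These comparisons cost $\tO(J/\Delta)$ in total. Estimating $W_0^\pi$ costs $\tO(1/\Delta)$ by (I2).

For an edge $(a,b)$ we have $-g=P_a(W_a^\pi-W_b^\pi)$. If $P_b\ge P_a/2$, then (I1) gives
\[
-g\le(v_a-v_b)+P_a(v_b-W_b^\pi)\le(v_a-v_b)+2\Delta .
\]
Otherwise, $-g\le P_a\le2(P_a-P_b)$. Both $v$ and $P$ are nonincreasing, so in either case
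\[
(-g)_+\le(v_a-v_b)+2(P_a-P_b)+2\Delta .
\]
Distinct edges of the same length have disjoint interiors, and $v$ and $P$ take values in $[0,1]$. The first two terms therefore sum to at most $3$ over the edges of any one length. There are $O(\log(2n))$ lengths and $O(J\log(2n))$ edges, and each edge is computed once. By \eqref{eq:cost}, the edges cost $\tO((1+J\Delta)/\Delta^2)$ in total.
\end{proof}

\end{document}
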